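# Almost every poset has induced saturation number Θ(√n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keszegh, Lemons, Martin, Pálvölgyi and Patkós conjectured that the induced saturation number $\mathrm{sat}^*(n,P)$ of a finite poset $P$ is either bounded or at least $n+1$. We disprove this, together with the weaker conjecture that an unbounded saturation number must be $\Omega(n)$. We give an explicit poset with $\mathrm{sat}^*(n,P)=\Theta(\sqrt n)$, and show that almost all posets have this order of growth. Hence the general lower bound of Freschi, Piga, Sharifzadeh and Treglown is sharp up to a constant factor.

## 1. Introduction

Let $P$ be a finite poset. A *copy* of $P$ in a family $\mathcal F\subseteq 2^{[n]}$ is a map $\varphi:P\to\mathcal F$ such that $\varphi(u)\subseteq\varphi(w)$ if and only if $u\le w$. Thus all copies are induced. A family is *$P$-free* if it contains no copy of $P$, and *$P$-saturated* if it is a maximal $P$-free subfamily of $2^{[n]}$. The induced saturation number $\mathrm{sat}^*(n,P)$, introduced by Ferrara et al. [4], is the least size of a $P$-saturated family.

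### Previous results

Keszegh, Lemons, Martin, Pálvölgyi and Patkós [10], building on [4], proved that $\mathrm{sat}^*(n,P)$ is either bounded or at least $\log_2 n$. They conjectured much more.

**Dichotomy Conjecture** [10]. *For every finite poset $P$, either $\mathrm{sat}^*(n,P)=O(1)$, or $\mathrm{sat}^*(n,P)\ge n+1$ for all $n$.*

The best general lower bound is due to Freschi, Piga, Sharifzadeh and Treglown [5]: either $\mathrm{sat}^*(n,P)=O(1)$, or
$$\mathrm{sat}^*(n,P)\ge\min\{2\sqrt n,\ n/2+1\}\quad\text{for all } n.\tag{1}$$
They describe finding the tight form of this dichotomy as "probably the most important open problem in the area".

Ivan had conjectured that the diamond has saturation number $\Theta(\sqrt n)$ (see [5]), but Ivan and Jaffe showed that it is linear [7]. In October 2026 they completed the proof that every poset with at most four elements has bounded or linear saturation number [8]. Linear lower bounds are also known for posets with legs [5] and for linear sums with an antichain layer [9]. No poset was known to have an unbounded but sublinear saturation number.

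In the other direction, Bastide, Groenland, Ivan and Johnston [1] proved a polynomial upper bound for every $P$, with an exponent depending on $P$.

### The new result

**Theorem 1.**

1. *There is an explicit poset $P$, of height three and with $2624$ elements, such that $\mathrm{sat}^*(n,P)=\Theta(\sqrt n)$.*
2. *The proportion of partial orders $P$ on $\{1,\dots,p\}$ that satisfy $\mathrm{sat}^*(n,P)=\Theta(\sqrt n)$ tends to $1$ as $p\to\infty$.*

In the notation $\Theta(\sqrt n)$, the poset is fixed, $n\to\infty$, and the constants may depend on $P$.

So the Dichotomy Conjecture fails for almost every poset, and $\sqrt n$ is the correct order of magnitude in (1). Theorem 1 also refutes the bounded-or-linear conjecture for hypergrids $[t]^n$ [2, Conjecture 1.8], already for $t=2$. There is no conflict with [9], despite its title, because our posets are not linear sums.

### Method

We start from the way Morrison, Noel and Scott [12] construct small saturated $k$-Sperner systems, developing an idea of Gerbner et al. [6]. Their ground set consists of a bounded part and a *homogeneous set* $H$. Every member of the family is either *small* (disjoint from $H$) or *large* (containing $H$). Saturation then becomes a covering problem on the bounded part: in each layer, every set must contain a small member or lie in a large one. For oversaturated systems they solve a covering problem of this kind by a random choice.

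A homogeneous set forces the saturation number to be bounded, so we relax homogeneity. We arrange $H$ as a grid, allow a small set to contain one row or column, and allow a large set to omit one. (Rows and complements of columns are also the natural barrier to the counting argument behind (1); compare the concluding section of [5].)

A random covering of the bounded part places many copies of $P$ with one element removed. Any set whose trace on $H$ lies outside a list of $O(\sqrt n)$ possibilities completes one of these copies. The main task is to show that all these partial copies together are still $P$-free.

## 2. Generic posets

A *three-layer poset* is a disjoint union $P=A\cup B\cup C$ of three antichains, in which $a<c$ for all $a\in A$ and $c\in C$, and every other relation has the form $a<b$ or $b<c$ with $a\in A$, $b\in B$, $c\in C$. The layers are ordered $A,B,C$ from lowest to highest.

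For $d\in A\cup C$, let $N(d)$ be the set of elements of $B$ comparable with $d$. We say that $d$ *separates* $b,b'\in B$ if $N(d)$ contains exactly one of them. The *cells* of $d_1,\dots,d_k$ are the $2^k$ parts of the Venn diagram of $N(d_1),\dots,N(d_k)$ in $B$.

**Definition.** A three-layer poset is *generic* if, for each $D\in\{A,C\}$, we have $|D|\ge13$ and the following hold.

- **(G1)** Every $d\in D$ satisfies $|B|/3\le |N(d)|\le 2|B|/3-4$. For any two distinct elements of $D$, each of their four cells has at least five elements.
- **(G2)** Any two distinct elements of $B$ are separated by at least five elements of $D$. For every $b\in B$, all but at most one $b'\in B\setminus\{b\}$ satisfy $\{b,b'\}\subseteq N(d)$ for some $d\in D$.
- **(G3)** For any five distinct elements of $D$, any six of their cells together have fewer than $|B|/3$ elements.
- **(G4)** If $\pi$ is a permutation of $B$ such that $\pi(N(d))\in\{N(d'):d'\in D\}$ for all but at most four $d\in D$, then $\pi$ is the identity.

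The dual $P^{\mathrm{op}}$ of a generic poset is generic. Condition (G1) gives $|B|\ge20$. We use (G3) only in the following form.

> **(∗)** If $B'\subseteq B$ and $|B'|\ge |B|/3$, then there are no five distinct $d\in D$ whose traces $N(d)\cap B'$ are pairwise equal or disjoint.

Indeed, $B'$ would meet at most six cells of five such elements.

**Theorem 2.** *For every generic poset $P$ there is a constant $K_P$ such that*
$$\sqrt n\le \mathrm{sat}^*(n,P)\le K_P\sqrt n\qquad\text{for all } n\ge1.$$

Sections 3–6 prove Theorem 2, with a generic poset $P$ fixed throughout. Section 7 deduces Theorem 1.

## 3. The lower bound

This is a standard argument; compare [4, 5].

For any $u<w$ in $P$, some third element is comparable with exactly one of $u,w$. If $u\in A$ and $w\in B$, take another element of $N(u)$. If $u\in B$ and $w\in C$, take another element of $N(w)$. If $u\in A$ and $w\in C$, take another element of $C$.

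Let $\mathcal F\subseteq2^{[n]}$ be $P$-saturated. Since $P$ has no greatest element, $[n]\in\mathcal F$. Fix $i\in[n]$, and let $U$ be minimal among the members of $\mathcal F$ containing $i$. We claim that $U\setminus V=\{i\}$ for some $V\in\mathcal F$.

Suppose not. Then $U'=U\setminus\{i\}$ is not in $\mathcal F$. Let $V\in\mathcal F\setminus\{U\}$. By minimality, $V\subseteq U$ if and only if $V\subseteq U'$. By our supposition, $U\subseteq V$ if and only if $U'\subseteq V$. By the observation above, no copy of $P$ in $\mathcal F\cup\{U'\}$ uses both $U$ and $U'$. Some copy uses $U'$, by saturation. Replacing $U'$ by $U$ gives a copy in $\mathcal F$, a contradiction.

Different elements $i$ give different pairs $(U,V)$, so $|\mathcal F|^2\ge n$.

## 4. The ground set

### 4.1 The bounded part

The existence statement in the next lemma is classical. We include a short random covering proof in the spirit of [12, Section 4].

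**Lemma 3.** *For each $r\ge2$ there are a finite set $Y$ with $|Y|>2r$ and a family of $r$-subsets of $Y$, called edges, with the following properties. Distinct edges share at most one point, and every $T\subseteq Y$ contains an edge or is disjoint from an edge.*

*Proof.* Take a prime $q\ge4^r$ and let $Y=\mathbb F_q^3$. There are more than $q^4$ affine lines. From each, independently, choose a uniformly random $r$-subset as an edge. Distinct edges share at most one point.

Fix $T\subseteq Y$. Each affine line has at least $q/2$ points in $T$, or at least $q/2$ points outside $T$. Its edge therefore lies in $T$ or in $Y\setminus T$ with probability at least $(1/2-r/q)^r\ge4^{-r}$. The probability that no edge does so is at most $\exp(-4^{-r}q^4)\le e^{-q^3}$. A union bound over the $2^{q^3}$ sets $T$ finishes the proof. ∎

Apply Lemma 3 with $r=16(|P|-1)$, and split every edge into eight *blocks* of size $2(|P|-1)$. Distinct blocks share at most one point. The set $Y$ depends only on $|P|$.

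It suffices to prove the upper bound for $n\ge|Y|+5$. We use the ground set $X=Y\sqcup H$, where $|H|=n-|Y|$.

### 4.2 The grid

Put $m=\lceil\sqrt{|H|}\rceil-1\ge2$, and write
$$H=([m]\times[m])\sqcup E,\qquad 1\le|E|\le2m+1.$$
From now on, a *line* is a row of the grid, a column of the grid, or a singleton subset of $E$. The lines form an antichain. Let $\mathcal L$ consist of the lines and the empty set. Then
$$|\mathcal L|\le4m+2\le4\sqrt n+2.$$

A *pattern* consists of five subfamilies $\mathcal L_0,\dots,\mathcal L_4$ of $\mathcal L$ and a set $J\subseteq\{1,2,3,4\}$. A set $R\subseteq H$ *matches* the pattern if there are $L_j\in\mathcal L_j$, for $0\le j\le4$, such that
$$L_0\cap L_1\ne\emptyset,\qquad L_0\cap L_2=\emptyset,\tag{2}$$
$$R\cap L_j\ne\emptyset\iff j\in J\qquad(1\le j\le4).\tag{3}$$
We use the following four patterns.

| | $\mathcal L_0=\mathcal L_1$ | $\mathcal L_2$ | $\mathcal L_3$ | $\mathcal L_4$ | $J$ |
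|---|---|---|---|---|---|
| I | rows | rows | first column | other columns | $\{1,2,3,4\}$ |
| II | columns | columns | first row | other rows | $\{1,2,3,4\}$ |
| III | rows | rows | columns | $\{\emptyset\}$ | $\{2\}$ |
| IV | singletons of $E$ | all lines | $\{\emptyset\}$ | $\{\emptyset\}$ | $\{1,2\}$ |

In each of them, every $\mathcal L_j$ is a nonempty antichain and $2\in J$.

**Lemma 4.** *A set $R\subseteq H$ matches at least one of the four patterns if and only if $R\notin\mathcal L$.*

*Proof.* The patterns say the following.

- I: $R$ meets two distinct rows, the first column, and another column.
- II: $R$ meets two distinct columns, the first row, and another row.
- III: $R$ meets a row, misses a row, and misses a column.
- IV: $R$ contains a point of $E$ and at least one other point.

No member of $\mathcal L$ has any of these properties.

Let $R\notin\mathcal L$. If $R$ meets $E$, it matches IV. Otherwise $R$ is a nonempty subset of the grid. If it meets every row, then it meets at least two columns, since it is not itself a column, and so it matches II. Likewise, if it meets every column, it matches I. In the remaining case it matches III. ∎

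## 5. The construction

### 5.1 Gadgets

Fix a block $Z$ and one of the four patterns. We define a family of subsets of $X$, the *low gadget* on $Z$ with this pattern.

Choose distinct $v,x\in A$. By (G1), there are distinct $b_1,\dots,b_4\in B$ with
$$b_j\in N(v)\iff j\notin J,\qquad\qquad b_j\in N(x)\iff j=2.\tag{4}$$
We call $b_1,\dots,b_4$ the *tests* and $x$ the *link*. The element $v$ is left out of the gadget. The link will enforce (2), and the tests will enforce (3) on any set that plays the role of $v$.

The elements of $Q=P\setminus\{v\}$ are the *labels*. Let $\preceq$ be the order on $Q$ inherited from $P$, with the single extra relation $x\prec b_1$. This is again a three-layer order. Identify $Z$ with $Q\times\{1,2\}$ and put
$$I(w)=\{u\in Q:u\preceq w\}\times\{1,2\}\subseteq Z.$$
Then $I(u)\subseteq I(w)$ if and only if $u\preceq w$. Both $I(w)$ and $Z\setminus I(w)$ have at least two points.

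The labels in $C\cup N(v)\cup\{b_1,\dots,b_4\}$ are *large*, and the other labels are *small*. The large labels form an up-set of $(Q,\preceq)$. Define
$$\mathcal L(w)=\begin{cases}\mathcal L_j&\text{if } w=b_j,\\ \mathcal L_0&\text{if } w=x,\text{ or if } w\in N(x)\text{ and } w\text{ is small},\\ \{\emptyset\}&\text{otherwise.}\end{cases}$$
The members of the gadget with label $w$ are the sets
$$F(w,L)=\begin{cases}I(w)\cup L&\text{if } w\text{ is small},\\ I(w)\cup(Y\setminus Z)\cup(H\setminus L)&\text{if } w\text{ is large},\end{cases}\qquad L\in\mathcal L(w).$$
A member is called small or large according to its label.

To obtain a *high gadget* on $Z$, take a low gadget for $P^{\mathrm{op}}$ on $Z$ and replace each member by its complement in $X$. Members keep their labels, and the words "small" and "large" are interchanged. The link and the omitted element of a high gadget lie in $C$.

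On the eight blocks of each edge, place four low gadgets and four high gadgets, one of each kind for each pattern. Let $\mathcal G\subseteq2^X$ be the union of all the gadgets. Complementing every member of $\mathcal G$ gives a family of the same form for $P^{\mathrm{op}}$. We refer to this symmetry as *duality*.

### 5.2 Most sets complete a gadget

**Lemma 5.** *Let $\Gamma$ be a low gadget on $Z$. Suppose that $S\subseteq X$ is disjoint from $Z$ and that $S\cap H$ matches the pattern of $\Gamma$. Then $\Gamma\cup\{S\}$ contains a copy of $P$.*

*Proof.* Take $L_0,\dots,L_4$ satisfying (2) and (3) for $R=S\cap H$. For each label $w$, let $F_w=F(w,L)$, where $L$ is $L_j$, $L_0$ or $\emptyset$ according to the three cases in the definition of $\mathcal L(w)$.

We first check that the sets $F_w$ form a copy of $P\setminus\{v\}$. Since the large labels form an up-set, $F_u\cap Y\subseteq F_w\cap Y$ if and only if $u\preceq w$. Now suppose $u\prec w$, and compare the traces on $H$.

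- If $u\in A\setminus\{x\}$, then $F_u\cap H=\emptyset$. If $w\in C$, then $F_w\supseteq H$. In both cases $F_u\subseteq F_w$.
- Otherwise $u=x$ and $w\in N(x)\cup\{b_1\}$, and $F_x\cap H=L_0$. If $w$ is not a test, then $F_w\cap H$ is $L_0$ or $H$, so $F_x\subseteq F_w$. If $w$ is a test, then it is $b_1$ or $b_2$, and (2) gives $F_x\not\subseteq F_{b_1}$ and $F_x\subseteq F_{b_2}$.

So exactly the extra relation $x\prec b_1$ is lost, as required.

It remains to check that $S$ can play the role of $v$. No $F_w$ is contained in $S$, because $F_w$ meets $Z$. For the reverse containment there are three cases.

- If $w$ is small, then $F_w\cap H\subseteq L_0$. The set $S$ meets $L_2$, which is disjoint from $L_0$. So $S\not\subseteq F_w$.
- If $w$ is large and is not a test, then $S\subseteq X\setminus Z\subseteq F_w$.
- If $w=b_j$, then $S\subseteq F_w$ if and only if $S\cap L_j=\emptyset$. By (3) and (4), this holds if and only if $b_j\in N(v)$.

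Thus $S\subseteq F_w$ exactly when $w\in C\cup N(v)$, that is, when $v<w$. ∎

**Corollary 6.** *Every $P$-free family $\mathcal F$ with $\mathcal G\subseteq\mathcal F\subseteq2^X$ satisfies $|\mathcal F|\le2^{|Y|+1}(4\sqrt n+2)$.*

*Proof.* Let $S\in\mathcal F$. By Lemma 3, some edge is disjoint from $S$ or contained in $S$. In the first case, Lemma 5 applied to the four low gadgets on that edge shows that $S\cap H$ matches none of the patterns. Then $S\cap H\in\mathcal L$ by Lemma 4. In the second case, duality gives $H\setminus S\in\mathcal L$. So there are at most $2|\mathcal L|$ possibilities for $S\cap H$, and at most $2^{|Y|}$ for $S\cap Y$. ∎

## 6. The family $\mathcal G$ is $P$-free

Call a member of a gadget *plain* if its label lies in $A\cup C$ and is not the link of that gadget.

**Lemma 7.** *The following hold, for low and high gadgets alike.*

- **(a)** *No large member of $\mathcal G$ is contained in a small member. Two comparable small members belong to the same gadget, and so do two comparable large members. Each member has a unique gadget and a unique label.*
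- **(b)** *In each gadget, labels in $A$ are small and labels in $C$ are large. At most $2|B|/3$ labels in $B$ are small, and at most $2|B|/3$ are large.*
- **(c)** *If one member of a gadget is strictly contained in another, then its label lies in a strictly lower layer.*
- **(d)** *A plain member with label $d$ is comparable with a member of the same gadget with label $b\in B$ if and only if $b\in N(d)$. A plain small member is a subset of the block of its gadget.*
- **(e)** *For each member $F$ of a low gadget whose label is the link, consider the set of small members with labels in $B$ that contain $F$. These sets are pairwise equal or disjoint. The dual statement holds for high gadgets.*

*Proof.* (a) A small member of a gadget on $Z$ has the form $T\cup L$ with $T\subseteq Z$, $|T|\ge2$ and $L\in\mathcal L$. A large member is the complement of such a set. Since $|Y|>2|Z|$, a large member has more points in $Y$ than any small member. Since distinct blocks share at most one point, comparable (or equal) members of the same kind come from the same block. Within a gadget, the trace on $Z$ determines the label.

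For the other parts, we check a low gadget and then apply duality.

(b) The large labels in $B$ are the elements of $N(v)$ and at most four others. Apply (G1).

(c) Containment implies $u\preceq w$ for the corresponding labels. Distinct members with the same label are incomparable, because $\mathcal L(w)$ is an antichain.

(d) The plain members are the sets $I(a)$ for $a\in A\setminus\{v,x\}$ and the sets $I(c)\cup(X\setminus Z)$ for $c\in C$. Their comparabilities with members labelled in $B$ are given by $\preceq$, which agrees with the order of $P$ on these pairs. The former sets, and the complements of the latter, are subsets of $Z$.

(e) The small members with labels in $B$ that contain $F(x,L)$ are exactly the sets $F(b,L)$ with $b\in N(x)$ small. They have the same $L$ because $\mathcal L_0$ is an antichain. ∎

**Proposition 8.** *The family $\mathcal G$ is $P$-free.*

*Proof.* Suppose that $\varphi:P\to\mathcal G$ is a copy of $P$. Write $B=B_s\sqcup B_\ell$, according as $\varphi(b)$ is small or large. For $b\in B$, let $\pi(b)$ be the label of $\varphi(b)$. References (a)–(e) are to Lemma 7.

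**Step 1.** *Suppose $|B_s|\ge|B|/3$. Then $\varphi(B_s)$ lies in one gadget $\Gamma_s$, and $\pi$ maps $B_s$ injectively into $B$. Moreover, for all but at most four $a\in A$, the set $\varphi(a)$ is a plain small member of $\Gamma_s$.*

Let $a\in A$ and $b\in N(a)\cap B_s$. By (a), $\varphi(a)$ is small and lies in the same gadget as $\varphi(b)$. By (b) and (c), the label of $\varphi(a)$ is in $A$, and $\pi(b)\in B$.

Join two elements of $B_s$ if they lie above a common element of $A$. By (G2), this graph is a complete graph with a (possibly empty) matching removed. It has at least three vertices, so it is connected. Hence $\varphi(B_s)$ lies in one gadget $\Gamma_s$, and $\pi(B_s)\subseteq B$.

Call $a\in A$ *regular* if $\varphi(a)$ is a plain small member of $\Gamma_s$. If $a$ is not regular, then either $N(a)\cap B_s=\emptyset$, or $\Gamma_s$ is low and $\varphi(a)$ is a member of $\Gamma_s$ labelled by the link. By (e), the traces $N(a)\cap B_s$ of the non-regular elements are pairwise equal or disjoint. By (∗), there are at most four non-regular elements.

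Finally, if $b,b'\in B_s$ and $\pi(b)=\pi(b')$, then by (d) no regular element separates them. So $b=b'$ by (G2). This proves Step 1.

By duality, if $|B_\ell|\ge|B|/3$, then $\varphi(B_\ell)$ lies in one gadget $\Gamma_\ell$, and $\pi$ maps $B_\ell$ injectively into $B$.

**Step 2.** *Both $B_s$ and $B_\ell$ have at least $|B|/3$ elements.*

The larger of the two has at least $|B|/2$ elements, so Step 1 or its dual applies to it. By injectivity and (b), it has at most $2|B|/3$ elements. The other therefore has at least $|B|/3$.

**Step 3.** *We have $\Gamma_s=\Gamma_\ell$.*

Suppose not. Then their blocks $Z_s$ and $Z_\ell$ share at most one point. There are at least $|A|-4\ge9$ regular elements $a$, and each satisfies $\varphi(a)\subseteq Z_s$ by (d). So $\varphi(a)\cap Z_\ell$ takes at most two values, and five regular elements give the same value.

For $b\in B_\ell$, the set $\varphi(b)$ contains $Y\setminus Z_\ell$. Hence, for regular $a$, whether $\varphi(a)\subseteq\varphi(b)$ depends only on $\varphi(a)\cap Z_\ell$. Our five elements therefore have the same trace on $B_\ell$, contradicting (∗).

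Write $\Gamma=\Gamma_s=\Gamma_\ell$.

**Step 4.** *We have $\pi(b)=b$ for all $b\in B$.*

The map $\pi$ is injective on $B_s$ and on $B_\ell$. It sends the first set to small labels of $\Gamma$ and the second to large labels, so it is a permutation of $B$. If $a$ is regular and $\varphi(a)$ has label $a'\in A$, then (d) gives $\pi(N(a))=N(a')$. By (G4), $\pi$ is the identity.

**Step 5.** *A member of $\mathcal L$ matches the pattern of $\Gamma$.*

By duality we may assume that $\Gamma$ is low, and we use the notation of Section 5.1 for it. By Step 4, $\varphi(b_j)=F(b_j,L_j)$ for some $L_j\in\mathcal L_j$, for $1\le j\le4$.

First consider $\varphi(x)$. By (G1), some $b\in N(x)\setminus N(v)$ is not a test, and hence is a small label. Since $\varphi(x)\subsetneq\varphi(b)$, parts (a) and (c) show that $\varphi(x)$ is a member of $\Gamma$ with a label $a\in A$. If $a\ne x$, then (d) and Step 4 give $N(a)=N(x)$, contradicting (G1). Thus
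$$\varphi(x)=I(x)\cup L_0\quad\text{for some } L_0\in\mathcal L_0.$$
The set $I(x)$ is contained in both $I(b_1)$ and $I(b_2)$. In $P$ we have $x\not<b_1$ and $x<b_2$. Therefore $L_0$ meets $L_1$ and is disjoint from $L_2$, which is (2).

Now consider $\varphi(v)$. It is strictly contained in $\varphi(b)$ for every $b\in N(v)$. If it were large, then by (a) and (c) it would be a large member of $\Gamma$ with a label in $A$, contradicting (b). So $\varphi(v)$ is a small member of some gadget, and
$$R:=\varphi(v)\cap H\in\mathcal L.$$

For every $w\in Q$, there is $b\in N(v)$ with $w\not\preceq b$. If $w\in A$, use (G1) to choose $b\in N(v)\setminus N(w)$ that is not a test. If $w\in B\cup C$, any $b\in N(v)\setminus\{w\}$ will do. It follows that
$$\varphi(v)\cap Z\subseteq\bigcap_{b\in N(v)}I(b)=\emptyset.$$
Hence $\varphi(v)\subseteq F(b_j,L_j)$ if and only if $R\cap L_j=\emptyset$. By (4), this containment holds if and only if $j\notin J$. This is (3).

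So $R\in\mathcal L$ matches the pattern of $\Gamma$, contradicting Lemma 4. ∎

*Proof of Theorem 2.* The lower bound was proved in Section 3. For $n\ge|Y|+5$, Proposition 8 allows us to extend $\mathcal G$ to a maximal $P$-free subfamily of $2^X$. This family is $P$-saturated, and by Corollary 6 it has at most $2^{|Y|+1}(4\sqrt n+2)$ members. Since $Y$ does not depend on $n$, the upper bound follows. ∎

## 7. Generic posets exist, and are typical

### 7.1 An explicit example: proof of Theorem 1(1)

We use the following standard facts about the extended binary Golay code [3, Chapter 10]. Its words have weights $0,8,12,16$ and $24$. The supports of its $2576$ words of weight $12$, called *dodecads*, form a $5$-$(24,12,48)$ design. It follows that:

- Two distinct dodecads differ in at least $8$ points. Unless they are complementary, they share at least $4$ points.
- Any $1,2,3,4,5$ given points lie in $1288,616,280,120,48$ dodecads, respectively.
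- By inclusion–exclusion, the number of dodecads with a prescribed intersection with a given $2$-set is $616$ or $672$. For a given $5$-set it is $48$, $72$ or $88$.

We break the symmetry as follows. For $i=1,\dots,24$ in turn, take the lexicographically first $i-1$ dodecads that contain $i$ and have not yet been altered, and delete $i$ from each. In total, $276$ dodecads lose one point each.

Let $B$ be the resulting family of $2576$ sets. Let $A=\{a_1,\dots,a_{24}\}$ and $C=\{c_1,\dots,c_{24}\}$, and define a three-layer poset by
$$N(a_i)=N(c_i)=\{b\in B:i\in b\}.$$
It has $2624$ elements. We check that it is generic.

- **(G1)** We have $|N(a_i)|=1289-i$, which lies between $|B|/3$ and $2|B|/3-4$. Each cell of two elements has size at least $616-276$.
- **(G2)** Two distinct members of $B$ differ in at least $6$ points. They share at least $2$ points unless they come from complementary dodecads.
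- **(G3)** Six cells of five elements have total size at most $6\cdot88+276=804<2576/3$.
- **(G4)** The sets $N(a_i)$ have distinct sizes, so a permutation $\pi$ as in (G4) fixes at least $20$ of them. Then $b$ and $\pi(b)$ differ in at most $4$ points, so they are equal.

Theorem 2 now applies. ∎

### 7.2 Almost all posets: proof of Theorem 1(2)

We use the theorem of Kleitman and Rothschild [11] in the following form. All but an $o(1)$ proportion of the partial orders on $[p]$ admit a partition $[p]=A\sqcup B\sqcup C$, with parts of sizes $(\tfrac14+o(1))p$, $(\tfrac12+o(1))p$ and $(\tfrac14+o(1))p$, such that every cover relation goes from $A$ up to $B$ or from $B$ up to $C$.

Fix a partition with $|A|,|B|,|C|\ge p/5$. Choose the sets $N(d)\subseteq B$, for $d\in A\cup C$, independently and uniformly at random, and take the order generated by the corresponding relations $a<b$ and $b<c$. We show that this is a generic three-layer poset with probability $1-o(1)$, uniformly over the partition.

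By Chernoff's inequality and a union bound over polynomially many events, the following hold with probability $1-o(1)$.

- For $k\le5$, every cell of any $k$ distinct elements of $A\cup C$ has size $(2^{-k}+o(1))|B|$.
- For $D\in\{A,C\}$ and distinct $b,b'\in B$, each of the four possible values of $N(d)\cap\{b,b'\}$ occurs for $(\tfrac14+o(1))|D|$ elements $d\in D$.

The first property gives $a<c$ for all $a\in A$ and $c\in C$, as well as (G1) and (G3). The second gives (G2).

For (G4), fix $D\in\{A,C\}$. Consider triples $(\pi,D',g)$, where $\pi$ is a permutation of $B$, the set $D'\subseteq D$ has at least $|D|/15$ elements, and $g:D'\to D\setminus D'$. Call a triple *bad* if $\pi(N(d))=N(g(d))$ for every $d\in D'$.

Conditioning on the sets $N(d)$ with $d\notin D'$, we see that a given triple is bad with probability $2^{-|B||D'|}\le2^{-p^2/375}$. There are at most $p^p(p+1)^p$ triples. So with probability $1-o(1)$ no triple is bad. Assume this, together with the two properties above.

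Let $\pi$ be as in (G4). For all but at most four $d\in D$, choose $g(d)\in D$ with $\pi(N(d))=N(g(d))$. Let $M$ be the set of these $d$ with $g(d)\ne d$, and form the graph on $M$ that joins $d$ to $g(d)$ whenever both lie in $M$. Every subgraph has at most as many edges as vertices, so this graph is $3$-colourable. Hence some $D'\subseteq M$ satisfies $|D'|\ge|M|/3$ and $g(D')\cap D'=\emptyset$. Since no triple is bad, $|M|<|D|/5$.

It follows that, for every $b\in B$, at most $|D|/5+4$ elements of $D$ separate $b$ from $\pi(b)$. Distinct elements of $B$ are separated by $(\tfrac12+o(1))|D|$ elements of $D$. So $\pi$ is the identity, and (G4) holds.

Finally, let $W$ be the total number of choices of a partition with all parts of size at least $p/5$, together with sets $N(d)$. We have shown that $(1-o(1))W$ of these choices give generic posets with the chosen layers. These posets are distinct, because in such a poset $A$ is the set of minimal elements and $C$ is the set of maximal elements. The other choices give only $o(W)$ posets. By the Kleitman–Rothschild theorem, almost every partial order on $[p]$ is therefore generic, and Theorem 2 applies. ∎

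## 8. Remaining questions

Together with (1), Theorem 1 shows that $\sqrt n$ is exactly the least possible order of growth of an unbounded induced saturation number. We have not tried to optimise the constant $K_P$ or the size of the example. Our argument does not decide whether $\mathrm{sat}^*(n,P)=O(n)$ for every poset, although it proves this for almost all posets. It would also be interesting to know whether any order of growth strictly between $\sqrt n$ and $n$ occurs.
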